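\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ConvH}{\mathrm{Conv}_{\mathsf H}}
\newcommand{\BConvH}{\mathrm{BConv}_{\mathsf H}}
\newcommand{\IR}{\mathbb R}
\newcommand{\IB}{\mathbb B}
\newcommand{\IN}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\dH}{\mathsf d_{\mathsf H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Components of the space of closed convex sets]{A short proof of the classification of components\\ of the space of closed convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

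\keywords{Banach space, Hausdorff metric, closed convex set, polyhedral set, support function, density}
\subjclass{57N20; 46A55; 52A07}

\begin{document}

\begin{abstract}
Banakh, Hetman and Sakai determined the topological type of every component of the space of non-empty closed convex subsets of a Banach space, taken with the Hausdorff metric. Their proof rests on a theorem of Banakh and Hetman, obtained from the theory of hiding convex sets: a component without polyhedral members has density at least $\mathfrak c$. We replace that theory by a single application of weak$^*$ compactness, valid in all dimensions, and give a short proof of the whole classification. Apart from textbook facts, the only result we quote is the topological classification of closed convex sets in Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem describing the topology of $\ConvH(X)$, the space of non-empty closed convex subsets of a real Banach space $X$. Distances in this space are measured by the Hausdorff metric
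$$\dH(A,B)=\max\big\{\sup_{a\in A}\dist(a,B),\ \sup_{b\in B}\dist(b,A)\big\},$$
which is allowed to be infinite.

By a \emph{half-space} we mean a set $\{x\in X:f(x)\le a\}$ with $f\in X^*\setminus\{0\}$ and $a\in\IR$. Intersections of finitely many half-spaces, including $X$ itself, are called \emph{polyhedral}. We write $\bar\IR_+=[0,\infty)$ and $Q=[0,1]^\w$. The Hilbert space of infinite density $\kappa$ is denoted by $l_2(\kappa)$, and $l_2=l_2(\w)$. The following is the main result of \cite{BHS}.

\begin{theorem}[Banakh--Hetman--Sakai]\label{main}
Every connected component $\HH$ of $\ConvH(X)$ has one of the topological types below. Namely, $\HH$ is homeomorphic to
\begin{enumerate}
\item $\{0\}$ iff $X\in\HH$;
\item $\IR$ iff some half-space belongs to $\HH$;
\item $\IR\times\bar\IR_+$ iff some linear subspace of codimension $1$ belongs to $\HH$;
\item $Q\times\bar\IR_+$ iff some linear subspace of finite codimension $\ge2$ belongs to $\HH$;
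\item $l_2$ iff some member of $\HH$ is polyhedral, but none is a linear subspace or a half-space;
\item $l_2(\kappa)$ with $\kappa\ge\mathfrak c$ iff no member of $\HH$ is polyhedral.
\end{enumerate}
\end{theorem}

The proof in \cite{BHS}, which is the only earlier one known to us, quotes three results. The first is a general theorem on convex sets, due to Klee, Dobrowolski and Toru\'nczyk in the separable case and to Banakh and Cauty in the non-separable case; see \cite[Theorems 1--3]{BC}.

\begin{theorem}\label{convex}
Let $K$ be a non-empty closed convex subset of a Banach space.
\begin{enumerate}
\item[(a)] If $K$ is not locally compact, it is homeomorphic to $l_2(\kappa)$, where $\kappa=\dens(K)$ is its density.
\item[(b)] If $K$ is locally compact, it is homeomorphic to $[0,1]^n\times[0,1)^m\times\IR^k$ for some $n\le\w$, $m\le1$ and $k<\w$. In particular, $K$ is separable.
\end{enumerate}
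\end{theorem}

The second is the theorem of Nadler, Quinn and Stavrakas \cite{NQS} on the space of compact convex subsets of $\IR^d$, which accounts for item (4). The third, due to Banakh and Hetman \cite{BH2}, carries the geometric difficulty: a component is separable if it has a polyhedral member, and has density $\ge\mathfrak c$ otherwise. To prove the lower bound they find a member of the component that \emph{hides} an infinite set lying at positive distance from it, in the sense that it meets every segment joining two points of that set. Their long construction passes through characteristic cones, quotients and plane sections, and depends on the main theorem of a further paper \cite{BH1}.

We keep Theorem~\ref{convex}, and the plan of \cite{BHS} to apply it by means of support functions, but we use no result of \cite{BH1}, \cite{BH2}, \cite{BHS} or \cite{NQS}. The main new step is the proof of the lower bound in Section~\ref{s4}, and its idea is as follows. If a convex set $C\ni0$ is infinitely far from all polyhedral sets, then any finitely many functionals bounded above on $C$ are simultaneously non-positive at some point at distance $1$ from $C$. Repeating this choice gives a triangular system of points and separating functionals. If one weak$^*$ cluster point of the separating functionals is put among the constraints in advance, the system can be controlled on both sides of the diagonal. Then distinct subsets of the points generate convex sets that are far apart.

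Sections~\ref{s2} and \ref{s3} contain standard preliminaries. Sections~\ref{s5} and \ref{s6} treat components with a polyhedral member, and Theorem~\ref{main} is deduced in Section~\ref{s7}.

\section{Representing components as convex sets}\label{s2}

The representation in this section goes back to H\"ormander \cite{Hor} and is also the starting point of \cite{BHS}. Let $\IB^*$ be the closed unit ball of $X^*$. For $A\in\ConvH(X)$ and $f\in X^*$ put
$$\delta_A(f)=\sup f(A),\qquad V_A^*=\{f\in X^*:\delta_A(f)<\infty\}.$$
For every $x\in X$ we have
\begin{equation}\label{dist}
\dist(x,A)=\max\{f(x)-\delta_A(f):f\in\IB^*\cap V_A^*\}.
\end{equation}
Indeed, the inequality $\ge$ is clear. Equality is attained at $f=0$ if $x\in A$, and otherwise at a norm-one functional separating $A$ from the open ball with center $x$ and radius $\dist(x,A)$. In particular, $A$ is the solution set of the inequalities $f(x)\le\delta_A(f)$, $f\in V^*_A$.

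Take the supremum of \eqref{dist} over the points $x$ of another set $B\in\ConvH(X)$, and then exchange $A$ and $B$. This shows that $\dH(A,B)<\infty$ implies $V_A^*=V_B^*$, and that whenever $V_A^*=V_B^*$,
\begin{equation}\label{iso}
\dH(A,B)=\sup\{|\delta_A(f)-\delta_B(f)|:f\in\IB^*\cap V_A^*\}.
\end{equation}

\begin{proposition}\label{embed}
The components of $\ConvH(X)$ are the classes of the equivalence relation $\dH(A,B)<\infty$. If $C$ belongs to a component $\HH$, then $A\mapsto\delta_A-\delta_C$ maps $\HH$ isometrically onto a closed convex subset of $l_\infty(\IB^*\cap V_C^*)$.
\end{proposition}

\begin{proof}
Let $\HH$ be the class of $C$. The map is isometric by \eqref{iso}. Its image is convex, because for $0<t<1$ the closure of $(1-t)A+tB$ has support function $(1-t)\delta_A+t\delta_B$. So the classes are connected. Being also open, they are the components.

The image is closed because $\HH$ is complete. To see this, let $\dH(A_n,A_{n+1})<2^{-n}$ for all $n$, and let $A$ be the closure of the convex set of limits of convergent sequences $a_n\in A_n$. Every point of $A_n$ is a term of such a sequence with $\|a_k-a_{k+1}\|<2^{-k}$ for $k\ge n$, so it lies within $2^{1-n}$ of $A$. Conversely, every point of $A$ lies within $2^{1-n}$ of $A_n$. Hence $A_n\to A$.
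\end{proof}

Thus Theorem~\ref{convex} applies to every component $\HH$. The cone $V^*_A$ is the same for all $A\in\HH$ and will be denoted by $V^*_\HH$.

\section{Polyhedral cones}\label{s3}

For a finite set $F\subset X^*$, let $\cone(F)$ be the set of its non-negative linear combinations, and let
$$P_F=\{x\in X:f(x)\le0\text{ for all }f\in F\}.$$
A functional that is bounded above on the cone $P_F$ has supremum $0$ there. So Farkas' lemma says that $V^*_{P_F}=\cone(F)$, a closed finite-dimensional cone. We shall need Hoffman's error bound \cite{Hof}.

\begin{lemma}\label{hoffman}
For each finite $F\subset X^*$ there is a constant $L$ such that $\dist(x,P_F)\le Lr$ whenever $r\ge0$ and $f(x)\le r$ for all $f\in F$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, each $g\in\cone(F)$ is a non-negative combination of a linearly independent subset of $F$. There are finitely many such subsets, so the coefficients have sum at most $L\|g\|$ with $L$ independent of $g$. Hence $g(x)\le Lr$ for all $g\in\IB^*\cap\cone(F)$, and \eqref{dist} applies.
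\end{proof}

\begin{corollary}\label{cone}
If a component $\HH$ has a polyhedral member, then $P_F\in\HH$ and $V^*_\HH=\cone(F)$ for some finite $F\subset X^*$.
\end{corollary}

\begin{proof}
A non-empty set $\{x:f(x)\le a_f\text{ for all }f\in F\}$ contains a translate of $P_F$, and by Lemma~\ref{hoffman} its points lie at bounded distance from $P_F$.
\end{proof}

\section{Components without polyhedral sets}\label{s4}

\begin{proposition}\label{large}
If a component $\HH$ has no polyhedral member, then it contains $\mathfrak c$ sets at mutual distances $\ge\frac12$. Consequently, $\dens(\HH)\ge\mathfrak c$.
\end{proposition}

\begin{proof}
Since $\HH$ is invariant under translations, we can fix $C\in\HH$ with $0\in C$.

Let $F\subset V^*_\HH$ be finite. By Lemma~\ref{hoffman}, the function $\dist(\cdot,P_F)$ is bounded on $C$. As $P_F\notin\HH$, the function $\dist(\cdot,C)$ must be unbounded on $P_F$. It vanishes at $0$, so by continuity there is a point
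$$x_F\in P_F\quad\text{with}\quad\dist(x_F,C)=1.$$
By \eqref{dist}, some $f\in\IB^*$ satisfies $f(x_F)=\delta_C(f)+1\ge1$. For $g_F=f/f(x_F)$ we get
\begin{equation}\label{norming}
g_F(x_F)=1,\qquad\|g_F\|\le1,\qquad\delta_C(g_F)=1-\frac1{f(x_F)}\le1-\|g_F\|.
\end{equation}

Direct the finite subsets $F$ of $V^*_\HH$ by inclusion. The net $(g_F)$ lies in the weak$^*$ compact set $\{g\in\IB^*:g(c)\le1\text{ for all }c\in C\}\subset V^*_\HH$, so it has a weak$^*$ cluster point $p\in V^*_\HH$.

We now choose finite sets $F_1,F_2,\ldots\subset V^*_\HH$ inductively so that, with $x_n=x_{F_n}$ and $g_n=g_{F_n}$,
$$F_n\supset\{p,g_1,\dots,g_{n-1}\}\quad\text{and}\quad g_n(x_i)<\tfrac12\ \text{ for all }i<n.$$
This is possible. Indeed, for $i<n$ we have $p\in F_i$ and hence $p(x_i)\le0$. So $\{g:g(x_i)<\frac12\text{ for all }i<n\}$ is a weak$^*$ neighborhood of $p$, and therefore it contains $g_F$ for some $F\supset\{p,g_1,\dots,g_{n-1}\}$.

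For $i>n$ we have $g_n\in F_i$ and hence $g_n(x_i)\le0$. Altogether,
\begin{equation}\label{biorth}
g_n(x_n)=1\quad\text{and}\quad g_n(x_i)<\tfrac12\ \text{ for all }i\ne n.
\end{equation}

For $S\subset\IN$ consider the closed convex hull $C_S=\cconv(C\cup\{x_i:i\in S\})$. Since $\dist(\cdot,C)$ is convex and continuous, $\dH(C_S,C)\le1$, so $C_S\in\HH$. Suppose that $n\in T\setminus S$ for some $T\subset\IN$. By \eqref{norming} and \eqref{biorth},
$$\sup g_n(C_S)\le\max\{1-\|g_n\|,\tfrac12\}\le1-\tfrac12\|g_n\|=g_n(x_n)-\tfrac12\|g_n\|.$$
Therefore $\dH(C_T,C_S)\ge\dist(x_n,C_S)\ge\frac12$.
\end{proof}

The last step, passing from a sequence of points to the hulls of its subsets, is borrowed from \cite{BH2}, where it is applied to hidden sets; in \cite{BHS} it is applied to biorthogonal systems. The induction leading to \eqref{biorth} is in the spirit of the classical selection of basic sequences.

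\section{Components containing a polyhedral set}\label{s5}

In this section $\HH$ is the component of $P_F$, where $F\subset X^*$ is finite. Thus $\IB^*\cap V^*_\HH=\IB^*\cap\cone(F)$ is compact in the norm topology.

The continuity assertion below is a special case of a theorem of Gale, Klee and Rockafellar \cite{GKR}. We derive it from polyhedral approximation (cf.\ \cite{Klee}), using a finite cover in place of the Ramsey argument of \cite{BH2}.

\begin{proposition}\label{separable}
For each $A\in\HH$ the function $\delta_A$ is continuous on $\IB^*\cap V^*_\HH$. Consequently, $\HH$ is separable.
\end{proposition}

\begin{proof}
Fix $\e>0$ and a real number $M$ with $\delta_A(f)\le M$ for all $f\in F$. Let $D$ be the closure of $\{(f(x))_{f\in F}:x\in A\}$ in the compact space $[-\infty,M]^F$. The open sets
$$U_a=\{t:t_f<f(a)+\e\text{ for all }f\in F\},\qquad a\in A,$$
cover $D$: given $t\in D$, take $a\in A$ with $|f(a)-t_f|<\e$ for all finite coordinates $t_f$. So $D\subset\bigcup_{a\in G}U_a$ for some finite $G\subset A$.

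Thus for every $x\in A$ there is $a\in G$ with $f(x-a)<\e$ for all $f\in F$. Lemma~\ref{hoffman} gives $\dist(x-a,P_F)\le L\e$, so $g(x-a)\le L\e$ for all $g\in\IB^*\cap V^*_\HH$ by \eqref{dist}. For these $g$ we obtain
$$\max_{a\in G}g(a)\le\delta_A(g)\le\max_{a\in G}g(a)+L\e.$$
Hence $\delta_A$ is a uniform limit of continuous functions on $\IB^*\cap V^*_\HH$. By \eqref{iso}, $\HH$ embeds isometrically in the separable Banach space $C(\IB^*\cap V^*_\HH)$.
\end{proof}

The sets $A_n$ in the next proof are essentially those of \cite{BHS}, but we shall not need to estimate their mutual distances.

\begin{proposition}\label{notlc}
If $V^*_\HH$ is neither a linear subspace nor a ray, then $\HH$ is not locally compact.
\end{proposition}

\begin{proof}
Let $E$ be the linear span of $V^*_\HH$. By assumption, $V^*_\HH\ne E$ and $2\le\dim E<\infty$. As $E\setminus\{0\}$ is connected, the closed cone $V^*_\HH$ has a boundary point $f_0\ne0$ in $E$. Take a hyperplane in $E$ supporting the cone at $f_0$. Every linear form on $E$ is the evaluation at a point of $X$, so we obtain $v\in X$ and $f_1\in V^*_\HH$ such that
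$$f(v)\le0\ \text{ for all }f\in V^*_\HH,\qquad f_0(v)=0,\qquad f_1(v)<0.$$
In particular, $v\in P_F$.

Given $\e>0$, choose $y\in X$ with $\|y\|\le\e$ and $f_0(y)>0$. The sets $A_n=\cconv(P_F\cup\{y+nv\})$ satisfy $\dH(A_n,P_F)\le\e$. On the segment $f_t=(1-t)f_0+tf_1$, $t\in[0,1]$, their support functions are
$$\delta_{A_n}(f_t)=\max\{0,\ f_t(y)+ntf_1(v)\}.$$
These continuous functions of $t$ tend to $f_0(y)>0$ at $t=0$, and to $0$ at each $t>0$. So no subsequence of them converges uniformly, and by \eqref{iso} no subsequence of $(A_n)$ converges in $\HH$. Hence $P_F$ has no compact neighborhood.
\end{proof}

\section{Compact convex sets in finite-dimensional spaces}\label{s6}

For a finite-dimensional normed space $Y$, let $\BConvH(Y)$ be the component of $\{0\}$ in $\ConvH(Y)$. It consists of all non-empty compact convex sets. The case $d\ge2$ below is the theorem of Nadler, Quinn and Stavrakas \cite{NQS}; it follows quickly from Theorem~\ref{convex}.

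\begin{proposition}\label{bounded}
Let $d=\dim Y<\infty$. The space $\KK=\BConvH(Y)$ is homeomorphic to $\{0\}$ if $d=0$, to $\IR\times\bar\IR_+$ if $d=1$, and to $Q\times\bar\IR_+$ if $d\ge2$.
\end{proposition}

\begin{proof}
The case $d=0$ is trivial. For $d=1$, assign to each interval its midpoint and its length.

Let $d\ge2$, and put $\|A\|=\max_{a\in A}\|a\|=\dH(A,\{0\})$. By Blaschke's selection theorem the sets $\KK_r=\{A\in\KK:\|A\|\le r\}$, $r>0$, are compact. So $\KK$ is locally compact, and we may identify it with a product $[0,1]^n\times[0,1)^m\times\IR^k$ as in Theorem~\ref{convex}(b).

First, $n=\w$. Indeed, the support functions $f\mapsto|f(u)|$ of finitely many pairwise non-parallel segments $[-u,u]$ are linearly independent, since each fails to be differentiable at a point where the others are differentiable. By Proposition~\ref{embed}, $\KK$ contains simplices of all dimensions.

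Second, $m=1$. If $B$ is the closed ball of radius $2r$ about $0$, then
$$\|(1-t)A+tB\|=(1-t)\|A\|+2rt\qquad(0\le t\le1).$$
So the homotopy $(1-t)A+tB$ contracts $\KK\setminus\KK_r$ within itself. Suppose that $m=0$. Then $\KK=Q\times\IR^k$, with $k\ge1$ because $\KK$ is not compact. Choose $r$ with $Q\times\{0\}\subset\KK_r$, and then a sphere $S\subset\IR^k$ about $0$ so large that $Q\times S$ misses $\KK_r$. The set $Q\times S$ contracts in $\KK\setminus\KK_r\subset Q\times(\IR^k\setminus\{0\})$. Hence $S$ contracts in $\IR^k\setminus\{0\}$, which is impossible.

Finally, $[0,1)\times\IR$ is homeomorphic to $[0,1)\times[0,1]$. Therefore $\KK=Q\times[0,1)\times\IR^k$ is homeomorphic to $Q\times[0,1)$, and so to $Q\times\bar\IR_+$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s7}

We first prove the six ``if'' implications.

\smallskip
(1), (3), (4). Suppose that $\HH$ contains a linear subspace $Z$ of finite codimension, and let $q:X\to X/Z$ be the quotient map. The cone $V^*_\HH$ is the annihilator $Z^\perp$, so by \eqref{dist} every $A\in\HH$ satisfies $A+Z=A$. The closed convex sets with this property are exactly the sets $q^{-1}(K)$ with $K\in\ConvH(X/Z)$. The map $K\mapsto q^{-1}(K)$ preserves $\dH$, since $\dist(x,q^{-1}(K))=\dist(q(x),K)$, and it sends $\{0\}$ to $Z$. So $\HH$ is isometric to $\BConvH(X/Z)$, and Proposition~\ref{bounded} applies.

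\smallskip
(2). Suppose that $\HH$ contains a half-space defined by a functional $f$ of norm one. Then $V^*_\HH=\bar\IR_+f$. By \eqref{dist} and \eqref{iso}, $\HH$ consists of the half-spaces $\{x:f(x)\le a\}$, $a\in\IR$, and is isometric to $\IR$.

\smallskip
(5). Under this condition, Corollary~\ref{cone} gives a finite set $F$ such that $\HH$ contains $P_F=\{x:f(x)\le0\text{ for all }f\in V^*_\HH\}$. Since $P_F$ is neither a linear subspace nor a half-space, $V^*_\HH$ is neither a linear subspace nor a ray. By Propositions~\ref{separable} and \ref{notlc}, $\HH$ is separable and not locally compact. By Theorem~\ref{convex}, it is homeomorphic to $l_2$.

\smallskip
(6). If $\HH$ has no polyhedral member, then $\kappa=\dens(\HH)\ge\mathfrak c$ by Proposition~\ref{large}. By Theorem~\ref{convex}, $\HH$ is not locally compact and is homeomorphic to $l_2(\kappa)$.

\smallskip
Every component satisfies one of the six conditions. Indeed, if the conditions in (2), (5) and (6) fail, then $\HH$ contains both a polyhedral set and a linear subspace $Z$. By Corollary~\ref{cone}, $Z^\perp=V^*_\HH$ is finite-dimensional, so $Z$ has finite codimension.

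Lastly, the six types are topologically distinct. The first four are locally compact, of dimensions $0$, $1$, $2$ and $\infty$. The last two are not locally compact, and of these only $l_2$ is separable. The ``only if'' implications follow. \qed

\begin{thebibliography}{9}

\bibitem{BC} T.~Banakh, R.~Cauty, \emph{Topological classification of closed convex sets in Fr\'echet spaces}, Studia Math. \textbf{205} (2011), 1--11; arXiv:1006.3092.

\bibitem{BH1} T.~Banakh, I.~Hetman, \emph{A ``hidden'' characterization of polyhedral convex sets}, Studia Math. \textbf{206} (2011), 63--74.

\bibitem{BH2} T.~Banakh, I.~Hetman, \emph{A ``hidden'' characterization of approximatively polyhedral convex sets in Banach spaces}, Studia Math. \textbf{210} (2012), 137--157; arXiv:1111.6708.

\bibitem{BHS} T.~Banakh, I.~Hetman, K.~Sakai, \emph{Recognizing the topology of the space of closed convex subsets of a Banach space}, Studia Math. \textbf{216} (2013), 17--33; arXiv:1112.6374.

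\bibitem{GKR} D.~Gale, V.~Klee, R.T.~Rockafellar, \emph{Convex functions on convex polytopes}, Proc. Amer. Math. Soc. \textbf{19} (1968), 867--873.

\bibitem{Hof} A.J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{Hor} L.~H\"ormander, \emph{Sur la fonction d'appui des ensembles convexes dans un espace localement convexe}, Ark. Mat. \textbf{3} (1955), 181--186.

\bibitem{Klee} V.~Klee, \emph{Some characterizations of convex polyhedra}, Acta Math. \textbf{102} (1959), 79--107.

\bibitem{NQS} S.B.~Nadler, J.~Quinn, N.M.~Stavrakas, \emph{Hyperspaces of compact convex sets}, Pacific J. Math. \textbf{83} (1979), 441--462.

\end{thebibliography}
\end{document}
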